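\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{open}{Open Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\clm}[2]{\medskip\noindent{\em Claim #1. #2}\par\noindent}

\title{The Connectivity Threshold for Colourings\\ of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study when the proper $k$-colourings of the random graph $G(n,d/n)$ can all be transformed into one another by recolouring one vertex at a time.
Anastos and Frieze [RSA, 2020] proved that they can for $d\leq k(\ln k-(4+o_k(1))\ln\ln k)$.
By a result of Molloy [JACM, 2018], this fails once $d$ passes $k(\ln k+\ln\ln k+1+o_k(1))$.
We show that the threshold is
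\[d=k(\ln k-\ln\ln k+\ln 2+o_k(1)).\]
Below it, the reconfiguration graph is connected and has linear diameter.
Above it, and almost up to the $k$-colourability threshold, the $k$-core has exponentially many frozen colourings.
Consequently, the Glauber dynamics ceases to be irreducible strictly before the reconstruction threshold, at degrees where colourings can still be sampled in polynomial time.
\end{abstract}

\section{Introduction}\label{s-intro}

A {\em $k$-colouring} of a graph $G$ assigns a colour from $[k]=\{1,\ldots,k\}$ to each vertex so that adjacent vertices get different colours.
Joining two $k$-colourings whenever they disagree at a single vertex gives the {\em reconfiguration graph} $R_k(G)$.
This graph is connected precisely when the Glauber dynamics, the standard Markov chain for sampling colourings, is irreducible.

The simplest obstruction to connectivity is a {\em frozen} colouring, in which each vertex sees all the other $k-1$ colours on its neighbours.
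If $G$ is connected, has maximum degree $\Delta\geq3$ and $k=\Delta+1$, then there is no other obstruction~\cite{FJP16}.
We are interested in far smaller values of $k$, for the random graph $G(n,d/n)$ with $d$ and $k$ fixed.
An event holds {\em whp} if its probability tends to $1$ as $n\to\infty$.
We write $o_k(1)$ for a term that tends to $0$ as $k\to\infty$.

\medskip\noindent
{\bf Research Question.}
The colourings of $G(n,d/n)$ undergo several phase transitions near $d=k\ln k$~\cite{AC08,ZK07}, and lower-order terms are needed to tell them apart.
Connectivity is known to be lost in this region, but it was not known where, nor whether this is a transition in its own right.

\medskip\noindent
{\em At which average degree $d$ does $R_k(G(n,d/n))$ stop being connected?}

\subsection{Known Threshold Results}

Connectivity for $k\geq d+2$ goes back to Dyer, Flaxman, Frieze and Vigoda~\cite{DFFV06}.
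Anastos, Frieze and Pegden~\cite{AFP18} found a giant component for $k\geq cd/\ln d$ with $c>3/2$.
The work closest to ours is due to Anastos and Frieze, who state their result for the model with $dn/2$ edges.

\begin{theorem}[\cite{AF20}]\label{t-af}
If $d$ is large and $k\geq d/(\ln d-5\ln\ln d)+3\ln^6d+1$, then whp $R_k(G(n,d/n))$ is connected.
\end{theorem}
This covers $d\leq k(\ln k-(4+o_k(1))\ln\ln k)$.
In the other direction, Achlioptas and Coja-Oghlan~\cite{AC08} showed that $R_k$ shatters for $d\geq(1+o_k(1))k\ln k$.
Molloy determined when typical colourings become rigid.

\begin{theorem}[\cite{Mo18}]\label{t-mo}
There is a value $d_f=k(\ln k+\ln\ln k+1+o_k(1))$ with the following property.
If $\eps>0$, $k$ is large and $d_f<d\leq(2-\eps)k\ln k$, then whp a uniformly random $k$-colouring of $G(n,d/n)$ has $\Omega(n)$ vertices whose colours are constant on its component of $R_k$.
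\end{theorem}
Colourings exist up to $d=(2+o_k(1))k\ln k$~\cite{AN05}.
Shattering is predicted to begin at the reconstruction threshold on trees~\cite{ZK07}.
That threshold is $k(\ln k+\ln\ln k+\gamma)$, where $\gamma$ is at least $1-\ln2-o_k(1)$ and is bounded above by a constant less than $1$~\cite{Sl09,SZ16}.

\subsection{Other Known Results}

\noindent
{\bf Sampling.}
The Glauber dynamics on $G(n,d/n)$ mixes rapidly with $(1+o(1))d$ colours, for large $d$~\cite{LY26,Sc26}.
Galanis and Zhang~\cite{GZ26} recently gave a different polynomial-time sampler that works for all $k\geq d/\ln d$.

\medskip\noindent
{\bf Frozen Solutions.}
Bonamy, Bousquet and Perarnau~\cite{BBP21} proved that a random $\Delta$-regular graph with $\Delta\geq3$ whp has no frozen $(\Delta+1)$-colouring.
For random hypergraph $2$-colouring, Braunstein, Dall'Asta, Semerjian and Zdeborov\'a~\cite{BDSZ16} used the cavity method to predict the threshold for the existence of atypical solutions in which every variable is frozen.

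\subsection{Our Results}

We answer the question to the precision of Theorem~\ref{t-mo}.

\begin{theorem}\label{t-main}
For every $\eps\in(0,1)$ there is a $k_0$ such that the following holds for all fixed $k\geq k_0$ and $d>0$, where $G=G(n,d/n)$.
\begin{enumerate}
\item[(i)] If $d\leq k(\ln k-\ln\ln k+\ln2-\eps)$, then whp $R_k(G)$ is connected and has diameter $O(n)$.
\item[(ii)] If $k(\ln k-\ln\ln k+\ln2+\eps)\leq d\leq(2-\eps)k\ln k$, then whp $R_k(G)$ has at least $2^n$ components.
\end{enumerate}
\end{theorem}
Thus connectivity is lost about $2k\ln\ln k$ before the reconstruction threshold.
At $d=k\ln k$, for example, the sampler of~\cite{GZ26} succeeds, but the Glauber dynamics is not irreducible.
As a guide to the constant, put $\lambda=d/k$.
Heuristically there are $\exp(n(\ln k-\lambda/2-ke^{-\lambda}))$ frozen colourings, and the exponent changes sign when $ke^{-\lambda}\approx\frac12\ln k$.

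In Section~\ref{s-conn} we prove~(i).
We repeatedly free a colour, use it to put a prescribed independent set in place, and delete that set.
This scheme is used by Feghali, Johnson and Paulusma~\cite{FJP16} and by Bonamy et al.~\cite{BDFJP21} for bounded degree, and in~\cite{AF20} for random graphs.
In~\cite{AF20} a colour is freed by passing to a greedy colouring.
We also move neighbours out of the way first, as is done in~\cite{BDFJP21,FJP16}, and show that this can get stuck only near a frozen colouring.

In Section~\ref{s-cover} we bound the correlation between two surjectivity events in terms of relative entropy.
In Section~\ref{s-frozen} we use this bound to prove~(ii), by a second moment argument in the manner of Achlioptas and Naor~\cite{AN05} followed by small subgraph conditioning~\cite{Ja95,RW92} (see~\cite{KPW10} for its use with ordinary colourings).
Section~\ref{s-con} contains two open problems.

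\section{Connectivity below the Threshold}\label{s-conn}

Let $d$ be as in Theorem~\ref{t-main}(i) and let $k$ be large. Put
\[\eta=\frac{\eps}{100},\quad \lambda=\ln k-\ln\ln k+\ln2-\frac\eps2,\quad b=\lceil k^{1-\eta/4}\rceil,\quad K=k-2b-2.\]
Then $d\leq K\lambda\leq k\ln k$ and $ke^{-\lambda}\geq(\frac12+\frac\eps4)\ln k$.
We generate $G$ by joining each pair of vertices by an independent Poisson number of edges of mean $p=-\ln(1-d/n)=d/n+O(n^{-2})$, and then forgetting multiplicities.

Given disjoint independent sets $C_1,\ldots,C_s$, a vertex of $C_i$ is {\em locked} if it has a neighbour in $C_j$ for every $j\neq i$.
The first lemma rules out almost frozen colourings.

\begin{lemma}\label{l-locked}
Whp the following holds whenever $(1-3\eta)k\leq s\leq k$.
If $C_1,\ldots,C_s$ are disjoint independent sets whose union $C$ satisfies $d|C|\leq\lambda sn$, then the set $B$ of locked vertices satisfies $d|B|\leq(1-\eta)sn\ln k$.
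\end{lemma}

\begin{proof}
Fix disjoint sets $C_1,\ldots,C_s$ with $d|C|\leq\lambda sn$, and a set $B\subseteq C$ with $d|B|>(1-\eta)sn\ln k$.
There are at most $k(2k+1)^n$ choices, and each has $|B|\geq(1-4\eta)n$.
By convexity, the sets $C_i$ are all independent with probability at most
\begin{equation}\label{e-ind}
\exp\Big(-\frac{d|C|^2}{2sn}+O(1)\Big)\leq\exp\Big(-\frac{1-\eta}2|B|\ln k+O(1)\Big).
\end{equation}

We now consider the edges between the sets, which are independent of those inside them.
Let $B_i=B\cap C_i$ if $|C_i|\geq\sqrt n$, and let $B_i=\emptyset$ otherwise.
This discards $o(n)$ vertices of $B$.
Condition on the numbers $e_{ij}$ of edges between $C_i$ and $C_j$.
The ends of these edges in $C_i$ are then independent and uniform, and they are independent for different ordered pairs $(i,j)$.
Occupancy numbers are negatively associated~\cite{DR98}, so every vertex of $B_i$ has a neighbour in $C_j$ with probability at most
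\[\big(1-(1-1/|C_i|)^{e_{ij}}\big)^{|B_i|}\leq\exp\big(-|B_i|e^{-e_{ij}/(|C_i|-1)}\big).\]
Since $e^{-x}\geq e^{-\lambda}(1+\lambda-x)$, all of $B$ is locked with conditional probability at most
\[\exp\Big(-e^{-\lambda}(1+\lambda)(s-1)|B|+\sum_{i<j}c_{ij}e_{ij}+o(n)\Big),\]
where $c_{ij}=e^{-\lambda}\big(\frac{|B_i|}{|C_i|-1}+\frac{|B_j|}{|C_j|-1}\big)\leq3e^{-\lambda}$ and fractions with numerator $0$ are read as $0$.

The $e_{ij}$ are independent Poisson variables, and $\E e^{c\,e_{ij}}\leq\exp((c+c^2)\E e_{ij})$ for $0\leq c\leq1$.
Moreover,
\[\sum c_{ij}\E e_{ij}\leq e^{-\lambda}|B|\,p|C|+o(n)\leq e^{-\lambda}|B|\lambda s+o(n),\qquad \sum c_{ij}^2\E e_{ij}\leq 5e^{-2\lambda}dn\leq\frac n2.\]
Hence $B$ is locked with probability at most $\exp(-e^{-\lambda}(s-1-\lambda)|B|+n)$, where $s-1-\lambda\geq(1-4\eta)k$.
The product of this bound and~\eqref{e-ind} is at most
\[\exp\big(-(1-4\eta)^2(1+\eps/4)\,n\ln k+2n\big)\leq\exp\big(-(1+\eps/10)\,n\ln k\big).\]
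A union bound finishes the proof.\qed
\end{proof}

\begin{lemma}\label{l-dom}
Whp the following holds whenever $k/4\leq s\leq k$.
If $B_1,\ldots,B_s$ are disjoint sets whose union $B$ satisfies $d|B|\leq(1-\eta)sn\ln k$, then at most $k^{-\eta/2}n$ vertices outside $B$ have a neighbour in every $B_i$.
\end{lemma}

\begin{proof}
The vertices outside $B$ have this property independently, each with probability
\[\prod_i(1-e^{-p|B_i|})\leq\exp(-se^{-p|B|/s})\leq\exp(-k^\eta/5).\]
So the lemma fails with probability at most $k(k+2)^n\exp(-k^{\eta/2}n/5)=o(1)$.\qed
\end{proof}

A graph is {\em $b$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $b$.

\begin{lemma}\label{l-sparse}
Whp every set of at most $k^{-\eta/2}n$ vertices induces a $b$-degenerate graph.
\end{lemma}

\begin{proof}
Let $x=j/n\leq k^{-\eta/2}$, so that $edx/b\leq x^{1/3}$.
The probability that some $j$ vertices span at least $bj/2$ edges is at most $(e/x)^j(edx/b)^{bj/2}\leq(ex^{b/6-1})^j$.
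These bounds sum to $o(1)$.\qed
\end{proof}

We need two further results.
{\L}uczak~\cite{Lu91} proved that for every $\delta>0$ and all large fixed $d$, whp $\chi(G(n,d/n))\leq(1+\delta)d/(2\ln d)$.
Bousquet and Perarnau~\cite{BP16} proved that if $F$ is $b$-degenerate, then $R_{2b+2}(F)$ is connected and has diameter at most $(b+1)|V(F)|$.

\medskip\noindent
{\em Proof of Theorem~\ref{t-main}(i).}
We may assume that $G$ has $O(n)$ edges and satisfies Lemmas~\ref{l-locked}--\ref{l-sparse}.
Since $d\leq k\ln k$, by {\L}uczak's result and monotonicity we may also assume that $V(G)$ is partitioned into $r=\lfloor2K/3\rfloor$ independent sets $I_1,\ldots,I_r$, listed by non-increasing size.
Let $U_j=V(G)\setminus(I_1\cup\cdots\cup I_j)$.

\clm{1}{Let $0\leq j<r$. Every colouring of $G[U_j]$ with colours $j+1,\ldots,k$ can be changed, in $O(n)$ steps that use only these colours, into one that avoids colour $k$.}
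Call the $s=K-j$ colours $j+1,\ldots,K$ {\em low} and the $2b+2$ colours above $K$ {\em high}.
Let $C_1,\ldots,C_s$ be the current low colour classes, let $B_i$ be the set of locked vertices of $C_i$, and let $T$ be the set of vertices with a high colour.

Suppose that some $v\in T$ has no neighbour in some $B_i$.
Then each neighbour of $v$ in $C_i$ can be given another low colour.
These neighbours are pairwise non-adjacent, so we can move all of them and then put $v$ in $C_i$.
This removes $v$ from $T$ in at most $\deg(v)+1$ steps and adds nothing to $T$.
After $O(n)$ steps in total, every vertex of $T$ therefore has a neighbour in every $B_i$.

Put $x=j/K$.
As $|U_j|\leq(1-3x/2)n$ and $s=(1-x)K$, we have
\[\frac{d|U_j|}{sn}\leq\lambda\,\frac{1-3x/2}{1-x}\leq\lambda\Big(1-\frac x2\Big).\]
If $x\geq2\eta$, this shows that $B=\bigcup B_i$ satisfies $d|B|\leq(1-\eta)sn\ln k$.
If $x<2\eta$, then $s\geq(1-3\eta)k$, and Lemma~\ref{l-locked} gives the same inequality.
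As $s\geq k/4$, Lemmas~\ref{l-dom} and~\ref{l-sparse} show that $G[T]$ is $b$-degenerate.
No vertex outside $T$ has a high colour.
So by~\cite{BP16} we can recolour $G[T]$, in $O(n)$ steps and within the high colours, until it uses only $K+1,\ldots,K+b+1$.
This proves Claim~1.

\medskip
Take any $k$-colouring of $G$.
Suppose that $I_1,\ldots,I_j$ have colours $1,\ldots,j$, respectively, and that these colours do not appear on $U_j$.
This is vacuous for $j=0$.
Apply Claim~1, move the vertices of colour $j+1$ to colour $k$, and then give colour $j+1$ to the vertices of $I_{j+1}$.
The hypothesis now holds for $j+1$.
After $r$ rounds, and $O(n)$ steps in all, we reach the colouring with classes $I_1,\ldots,I_r$.\qed

\section{Covering the Rows and Columns of a Grid}\label{s-cover}

In this section $\eta\in(0,\frac1{100}]$ is fixed and asymptotic notation refers to $q\to\infty$.
Implied constants may depend on $\eta$, and $\tilde O$ also hides powers of $\ln q$.

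We write $u$ for the uniform distribution on whichever finite set $\Omega$ is under discussion.
Let $D(\xi\|\zeta)$ denote relative entropy, let $D(\xi)=D(\xi\|u)$, and let $H(\xi,\zeta)=\sum_z(\sqrt{\xi(z)}-\sqrt{\zeta(z)})^2$.
With $\varphi(x)=x\ln x-x+1\geq0$, we have $D(\xi)=|\Omega|^{-1}\sum_z\varphi(|\Omega|\xi(z))$.
We use the standard inequalities
\[H(\xi,\zeta)\leq D(\xi\|\zeta),\qquad D(\xi)\leq|\Omega|\,\|\xi-u\|_2^2,\qquad\|\xi-\zeta\|_1^2\leq\min\{2D(\xi\|\zeta),4H(\xi,\zeta)\}.\]
Since $|\sqrt{\xi(Y)}-\sqrt{u(Y)}|^2\leq H(\xi,u)$ for every $Y\subseteq\Omega$, we also have
\begin{equation}\label{e-set}
|\xi(Y)-u(Y)|\leq2\sqrt{u(Y)H(\xi,u)}+H(\xi,u).
\end{equation}

\begin{lemma}\label{l-miss}
Let $q$ be large and $t\geq\frac12q\ln q$.
Let $\cL$ be a family of at most $2q$ subsets of a finite probability space $(\Omega,\xi)$, each of measure between $1/(2q)$ and $2/q$.
Let $f$ be the probability that $t$ independent samples meet every member of $\cL$.
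For $i\in\{1,2\}$, let $f_i(S)$ be the probability that $S$ is exactly the family of members missed by $t-i$ samples.
If $|S|\leq4$, then
\[f_i(S)\leq2e^{17}\exp\big(-t\,\xi(\textstyle\bigcup S)\big)\,f.\]
\end{lemma}

\begin{proof}
Put $t'=t-i$, and let $A$ be the event that $t'$ samples meet every member of $\cL\setminus S$.
Let $Y$ be a set of measure $y\leq8/q$.
Let $a_j$ be the probability that $j$ samples from $\xi(\,\cdot\mid\Omega\setminus Y)$ meet every member of $\cL\setminus S$.
Whenever $t'$ samples do so, some $2q$ of them already do.
Deleting $j$ samples at random therefore gives $a_{t'-j}\geq a_{t'}\binom{t'-2q}j/\binom{t'}j$.
Hence
\[\Prb(A)\geq\sum_j\binom{t'}jy^j(1-y)^{t'-j}a_{t'-j}\geq(1-y)^{2q}a_{t'},\]
and so
\[\Prb(A\text{ holds and }Y\text{ is missed})=(1-y)^{t'}a_{t'}\leq(1-y)^{t'-2q}\,\Prb(A)\leq e^{17}e^{-ty}\,\Prb(A).\]
Taking $Y$ to be each member of $S$ in turn shows that $f\geq\Prb(A)/2$.
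Taking $Y=\bigcup S$ then gives the result.\qed
\end{proof}

Let $p_t(r)$ be the probability that $t$ uniform samples from $[q]$ include $r$ prescribed elements, and let $p_t=p_t(q)$.
We call $t$ {\em admissible} if $\lambda=t/q$ lies between $\ln q-\ln\ln q$ and $3\ln q$.
In that case $e^{-\lambda}\leq(\ln q)/q$.

\begin{lemma}\label{l-ratio}
If $t$ is admissible, then $1-p_{t-1}/p_t=O(e^{-\lambda})$, and for $0\leq r\leq q$,
\[p_t(r)\leq p_t\exp\big((1+o(1))(q-r)e^{-\lambda}\big).\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-miss} to the singletons of $[q]$.
Then $p_t-p_{t-1}$ is the average of the $q$ values $f_1(\{j\})$, which gives the first statement.

Let $r<q$, and let $a(t')$ be the probability that $t'$ uniform samples from $[q-1]$ include $r$ prescribed elements.
The same argument gives $a(t'-1)\geq(1-O(e^{-\lambda}))a(t')$ for $t-\sqrt q\leq t'\leq t$.
Among $t$ samples from $[q]$, the element $q$ appears at most $\sqrt q$ times with probability $1-o(1)$.
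Hence $p_t(r)\geq(1-o(1))a(t)$, and
\[p_t(r)-p_t(r+1)=(1-1/q)^ta(t)\leq(1+o(1))e^{-\lambda}p_t(r).\]
Iterating this gives the second statement.\qed
\end{proof}

Now let $\xi$ be a distribution on the grid $[q]^2$, with marginals $\xi^1$ and $\xi^2$.
A {\em line} is a row or a column.
Let $\mathcal E$ be the event that $t$ samples meet every line, and define
\[g_t(\xi)=\ln\frac{\xi^{\otimes t}(\mathcal E)}{p_t^2},\qquad h(\xi)=H(\xi^1,u)+H(\xi^2,u).\]
Note that $g_t(u)=0$.
To bound $g_t$ we interpolate along $\xi_s=u+s\Delta$, where $\Delta=\xi-u$ and $0\leq s\leq1$.
If a polynomial $f$ is positive on $[0,1)$, then $(\ln f)''\leq f''/f$ there, and so
\begin{equation}\label{e-taylor}
\ln f(1)\leq\ln f(0)+\frac{f'(0)}{f(0)}+\frac12\sup_{0\leq s<1}\frac{f''(s)}{f(s)}.
\end{equation}
We begin with a crude bound that holds for all $t$.

\begin{lemma}\label{l-crude}
If $t\geq q\geq2$, then $g_t(\xi)\leq\min\{2q,\;4q^4t^2D(\xi)\}$.
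\end{lemma}

\begin{proof}
The first bound holds because $p_t\geq q!/q^q\geq e^{-q}$.
If some cell has mass less than $1/(2q^2)$, then $D(\xi)\geq\varphi(\frac12)/q^2\geq1/(7q^2)$, and the second bound follows from the first.
Otherwise let $f(s)=\xi_s^{\otimes t}(\mathcal E)$.
By symmetry $f'(0)=0$.
Conditional on any values of two samples, $\mathcal E$ has probability at most $4q^4f(s)$.
Hence $f''\leq4q^4t^2\|\Delta\|_1^2f$, and~\eqref{e-taylor} applies.\qed
\end{proof}

The next lemma is the main result of this section.
Its coefficient $\beta$ cannot be lowered, as the uniform distribution on the diagonal shows.

\begin{lemma}\label{l-sharp}
Let $q$ be large, let $t$ be admissible and put $\beta=qe^{-\lambda}/\ln q\leq1$.
Then every $\xi$ satisfies
\[g_t(\xi)\leq(\beta+5\eta)D(\xi)+\sqrt q\,h(\xi).\]
\end{lemma}

\begin{proof}
Write $D=D(\xi)$ and $h=h(\xi)\leq2D$.
Discard every line $\ell$ with $|q\xi(\ell)-1|>\eta$.
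There are $r_1=O(qh)$ of these.
Also discard every row that contains a cell $z$ with $q\xi(z)\geq1-3\eta$.
Such a cell contributes at least $(1-4\eta)(\ln q)/q$ to $D$, so there are $r_2\leq qD/((1-4\eta)\ln q)$ such rows.

Let $\cL$ be the set of remaining lines, and let $f(s)$ be the probability that $t$ samples from $\xi_s$ meet all of them.
Then $\xi^{\otimes t}(\mathcal E)\leq f(1)$.
We estimate the three terms in~\eqref{e-taylor}.
By Lemma~\ref{l-ratio},
\begin{equation}\label{e-zero}
\ln\frac{f(0)}{p_t^2}\leq(1+o(1))(r_1+r_2)e^{-\lambda}\leq(\beta+4.5\eta)D+\tilde O(h).
\end{equation}

A {\em cross} is a pair consisting of a row and a column of $\cL$.
For every $s$, each line of $\cL$ has $\xi_s$-measure within $\eta/q$ of $1/q$, and the union of each cross has $\xi_s$-measure at least $(1+\eta)/q$.
In particular, Lemma~\ref{l-miss} applies to $\xi_s$, and we use its notation $f_i(S)$.

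For $S\subseteq\cL$, let $\Delta(S)$ be the sum of $\Delta$ over the cells that lie in all lines of $S$.
This is $0$ unless $S$ is a single line or a cross.
Differentiating, and using inclusion--exclusion for the last two samples, we obtain
\[f'=t\sum_S\Delta(S)f_1(S),\qquad f''=t(t-1)\sum_{S,S'}(-1)^{|S\cap S'|}\Delta(S)\Delta(S')f_2(S\cup S'),\]
where $S$ and $S'$ range over single lines and crosses.

\clm{1}{$f'(0)/f(0)=\tilde O(\sqrt{Dh}+D/q)$.}
At $s=0$, the value of $f_1(S)$ depends only on whether $S$ is a row, a column or a cross.
By Lemma~\ref{l-miss}, $tf_1(S)/f$ is $\tilde O(1)$ for lines and $\tilde O(1/q)$ for crosses.

The union of the discarded lines has uniform measure at most $(r_1+r_2)/q=O(D)$.
The sum of $\Delta(S)$ over the rows of $\cL$ is minus the corresponding sum over the discarded rows.
By~\eqref{e-set} applied to $\xi^1$, this is $O(\sqrt{Dh})$.
The same holds for columns.
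The sum over crosses is minus the sum of $\Delta$ over the union of the discarded lines, which is $O(D)$ by~\eqref{e-set}.
This proves Claim~1.

\clm{2}{$f''(s)/f(s)\leq\tilde O(q^{-\eta}D+q^{3\eta}h)$ for $0\leq s<1$.}
Call two lines of $\cL$ {\em linked} if they are equal or meet in a cell $z$ with $q\xi(z)\geq\eta/4$.
Each line is linked to $O(1)$ lines.
Call $S$ and $S'$ linked if a line of $S$ is linked to a line of $S'$.

First consider pairs that are not linked.
Here $\bigcup S$ and $\bigcup S'$ share at most two cells, of total $\xi_s$-measure at most $\eta/(2q)$.
By Lemma~\ref{l-miss}, $f_2(S\cup S')=O(\theta_S\theta_{S'}f)$, where $\theta_S=e^{-\lambda(1-5\eta/4)}$ for a line and $\theta_S=e^{-\lambda(1+3\eta/4)}$ for a cross.
The sum of $|\Delta(S)|$ is $O(\sqrt h)$ over lines and $O(\sqrt D)$ over crosses.
So these pairs contribute to $f''/f$ at most
\[\tilde O\big((q^{5\eta/4}\sqrt h+q^{-3\eta/4}\sqrt D)^2\big)=\tilde O(q^{3\eta}h+q^{-\eta}D).\]

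Now consider linked pairs.
If $S=S'$ is a single line, the term is non-positive.
Otherwise $S\cup S'$ contains a cross, and so $t^2f_2(S\cup S')/f=\tilde O(q^{1-\eta})$.
For $\ell\in\cL$ put $\tau_\ell=\sum_{z\in\ell}|\Delta(z)|$.
By the Cauchy--Schwarz inequality,
\[\tau_\ell^2\leq2\Big(\xi(\ell)+\frac1q\Big)\sum_{z\in\ell}\big(\sqrt{\xi(z)}-\sqrt{u(z)}\big)^2,\]
whence $\sum_\ell\tau_\ell^2=O(D/q)$.
Since $\sum_{S\ni\ell}|\Delta(S)|\leq2\tau_\ell$, the sum of $|\Delta(S)\Delta(S')|$ over linked pairs is $O(\sum_\ell\tau_\ell^2)$.
These pairs therefore contribute at most $\tilde O(q^{-\eta}D)$.
This proves Claim~2.

\medskip
Substitute~\eqref{e-zero} and the two claims into~\eqref{e-taylor}.
As $\sqrt{Dh}\leq q^{-\eta}D+q^\eta h$, the lemma follows.\qed
\end{proof}

\section{Frozen Colourings above the Threshold}\label{s-frozen}

Let $d$ be as in Theorem~\ref{t-main}(ii) and let $k$ be large.
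From now on $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$, with constants that may depend on $k$ and $d$.
Put
\[q=k-1,\qquad\eta=\frac\eps{100},\qquad\alpha=\frac d{2k\ln k},\qquad\beta=\frac{ke^{-d/k}}{\ln k}.\]
The sum $\alpha+\beta$ is convex in $d$.
At the two ends of our range it equals $\frac12(1+e^{-\eps})+o_k(1)$ and $1-\frac\eps2+o_k(1)$.
Hence
\begin{equation}\label{e-room}
\alpha+\beta\leq1-10\eta.
\end{equation}
Call a degree $t$, or a vertex of that degree, {\em typical} if $|t-d|\leq k^{2/3}$.
A typical $t$ is admissible and satisfies $qe^{-t/q}/\ln q=\beta+o_k(1)$.

We consider degree sequences $(d_v)_{v\in[n]}$ with even sum $2m$ that have the following properties.
\begin{enumerate}
\item[(D1)] $k\leq d_v\leq\ln n$ for every $v$.
\item[(D2)] For each $t\geq k$ the proportion of vertices of degree $t$ tends to some $\zeta_t>0$, and $\frac1n\sum_vd_v^2\to\sum_tt^2\zeta_t$.
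\item[(D3)] The sum of $t^2\zeta_t$ over atypical $t$ is less than $k^{-20}$.
\end{enumerate}
In particular, $2m/n=(1+o_k(1))d$.
We will prove the following result and then apply it to the $k$-core of $G(n,d/n)$.

\begin{theorem}\label{t-frozen}
A uniformly random graph with such a degree sequence whp has at least $3^n$ frozen $k$-colourings.
\end{theorem}

We work in the configuration model: vertex $v$ has $d_v$ half-edges, and $M$ is a uniformly random perfect matching of all the half-edges.
Let $X=\{(i,j)\in[k]^2:i\neq j\}$ and $Q=|X|=kq$.

A random {\em labelling} is generated as follows, independently of $M$ and independently at each vertex.
The vertex picks a uniform colour $i$, and then a uniform surjection from its half-edges to $[k]\setminus\{i\}$.
A half-edge with image $j$ gets the label $(i,j)$.
We write $\Prb$ for the law of this labelling.
A labelling is {\em compatible} with a set of pairs of half-edges if the two labels in each pair are reverses of each other.
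The labellings compatible with $M$ correspond bijectively to the frozen $k$-colourings.

Let $N\in\mathbb Z^X$ count the half-edges with each label, and let $y=\sqrt{Q/2m}\,(N-\frac{2m}Q\one)$.
We call $N$ {\em symmetric} if it is invariant under reversal of labels, and {\em balanced} if $\|y\|_2\leq1$.
Define a function of $M$ by
\[L=Q^m\,\Prb(\text{the labelling is balanced and compatible with }M).\]
There are $k^nq^{2m}\prod_vp_{d_v}$ labellings, all equally likely.
So the number of frozen colourings is at least $Lk^n(q/k)^m\prod_vp_{d_v}$.
We bound $p_{d_v}$ by Lemma~\ref{l-ratio} (with $r=0$) at typical vertices, and by $p_t\geq e^{-q}$ at the others.
With~\eqref{e-room}, the number of frozen colourings is then at least
\begin{equation}\label{e-count}
L\,k^{(1-\alpha-\beta-o_k(1))n}\geq4^nL.
\end{equation}

In the {\em pair model} we take two independent labellings and regard them as one labelling with labels in $X^2$.
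The definitions of $N$, $y$, symmetry and compatibility carry over, with $Q^2$ in place of $Q$.
We call $N$ balanced if both labellings are balanced.
Then $L^2$ plays the role of $L$.
We write a label of the pair model as $(a,b)$, where $a\in[k]^2$ is the pair of colours of the vertex and $b$ lies in the $q\times q$ grid
\[\Omega_a=([k]\setminus\{a_1\})\times([k]\setminus\{a_2\}).\]

\subsection{Correlated Pairs of Labellings}

\begin{lemma}\label{l-ld}
Let $N$ be symmetric and balanced in the pair model, and let $\pi=N/2m$. Then
\[\Prb(N)\leq\exp\big(-(m+\eta n)D(\pi)+O(1)\big).\]
\end{lemma}

\begin{proof}
We may assume that $\Prb(N)>0$, and we condition on $N$.
Let $\rho_v$ be the conditional law of the pair of colours of $v$.
Let $\rho$ be the law of $a$ under $\pi$, so that $\rho=\sum_v\frac{d_v}{2m}\rho_v$.
By symmetry, $\rho$ is also the law of $b$.
Let $\pi_a$ be the law of $b\in\Omega_a$ given $a$.
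Let $\pi^*$ be $\rho\otimes\rho$ conditioned on $b\in\Omega_a$, and define $\pi_a^*$ from it in the same way.
Put
\begin{gather*}
D_0=\frac1n\sum_vD(\rho_v),\qquad D_1=D(\rho),\qquad D_2=\sum_a\rho(a)D(\pi_a),\\
\Gamma=D(\pi\|\pi^*),\qquad h=\sum_a\rho(a)h(\pi_a).
\end{gather*}
By the chain rule, $D(\pi)=D_1+D_2$.

The relative entropy of the conditioned labelling with respect to the unconditioned one is $-\ln\Prb(N)$.
As the latter is a product measure, this is at least the sum of the relative entropies at the individual vertices.
Let $\nu$ be the conditional law of the sequence $(b^1,\ldots,b^t)$ at a vertex $v$ of degree $t$, given that $v$ has colours $a$.
It is supported on $\mathcal E$, so $D(\nu\|\pi_a^{\otimes t})\geq-\ln\pi_a^{\otimes t}(\mathcal E)$.
Its relative entropy with respect to the uniform law on $\mathcal E$ is thus at least
\[\sum_{i=1}^t\E_\nu\ln\big(q^2\pi_a(b^i)\big)-g_t(\pi_a).\]
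Summing over $v$ and $a$ with weights $\rho_v(a)$ gives
\begin{equation}\label{e-ent}
-\ln\Prb(N)\geq nD_0+2mD_2-\sum_v\sum_a\rho_v(a)\,g_{d_v}(\pi_a).
\end{equation}

\clm{1}{$D_0\geq(1-o_k(1))D_1$.}
Let $w_v=d_v/2m$ if $v$ is atypical, and let $w_v=k^{-5}d_v/2m$ if $v$ is typical.
Put $w=\sum_vw_v\geq k^{-5}$ and $\rho'=w^{-1}\sum_vw_v\rho_v$.
By convexity,
\[D_1\leq\sum_{v\text{ typical}}\frac{d_v}{2m}D(\rho_v)+wD(\rho')\leq(1+o_k(1))D_0+wD(\rho').\]
By (D3) we have $n\sum_vw_v^2\leq3k^{-10}$. Therefore
\[wD(\rho')\leq wk^2\|\rho'-u\|_1^2\leq\frac{2k^2}w\Big(\sum_vw_v\sqrt{D(\rho_v)}\Big)^2\leq6k^{-3}D_0.\]
This proves Claim~1.

\clm{2}{Up to additive errors $O(1/n)$,
\[D_2\leq D_1+\Gamma,\qquad\frac mn(D_2-D_1)\geq\frac mn\Gamma-(\alpha+o_k(1))D_1,\qquad h\leq4\Gamma+\frac{D_1}k.\]}
Since $N$ is balanced, both marginals of $\rho$ are within $O(n^{-1/2})$ of uniform.
In particular, $k^2\rho(a)\leq k+1$ for all $a$.
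The function $\varphi(x)/(x-1)^2=\int_0^1\frac{1-s}{1+s(x-1)}\,ds$ is decreasing.
Comparing with its value at $x=k+1$ gives the following asymptotic form of an inequality from~\cite{AN05}:
\begin{equation}\label{e-an}
\|\rho-u\|_2^2\leq\frac{1+o_k(1)}{k\ln k}\,D_1.
\end{equation}

Under $\rho\otimes\rho$, the event $b\in\Omega_a$ has probability
\[Z=1-\|\rho^1\|_2^2-\|\rho^2\|_2^2+\|\rho\|_2^2=(q/k)^2+\|\rho-u\|_2^2+O(1/n).\]
Expanding the definition of $\Gamma$ gives $D_2-D_1=\Gamma-\ln(Zk^2/q^2)$.
Together with~\eqref{e-an}, this yields the first two inequalities.

The first marginal of $\pi_a^*$ is proportional to $\rho^1(i)-\rho(i,a_2)$, for $i\neq a_1$.
These numbers have sum at least $\frac12$, so
\[H\big((\pi_a^*)^1,u\big)\leq8q\sum_i\big(\rho(i,a_2)-k^{-2}\big)^2+O(1/n).\]
The $\rho$-average of the right-hand side is at most $8\|\rho-u\|_2^2+O(1/n)$.
As $\sqrt H$ is a metric,
\[H(\pi_a^1,u)\leq2D(\pi_a\|\pi_a^*)+2H\big((\pi_a^*)^1,u\big).\]
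By the chain rule, $\sum_a\rho(a)D(\pi_a\|\pi_a^*)\leq\Gamma$.
The second marginal is handled in the same way, and we get $h\leq4\Gamma+32\|\rho-u\|_2^2+O(1/n)$.
By~\eqref{e-an}, this proves Claim~2.

\clm{3}{$\frac1n\sum_v\sum_a\rho_v(a)\,g_{d_v}(\pi_a)\leq(\beta+6\eta)D_2+2\sqrt q\,h+o_k(1)D_1$.}
The sum of $\rho_v(a)$ over typical $v$ is at most $(1+o_k(1))n\rho(a)$.
By Lemma~\ref{l-sharp}, the typical vertices therefore contribute at most $(\beta+5\eta+o_k(1))D_2+2\sqrt q\,h$.

For the atypical vertices we use Lemma~\ref{l-crude} and (D3).
If $D_1\geq k^{-3}$, they contribute at most $2qk^{-20}=o_k(1)D_1$.
Otherwise $\rho(a)\geq1/(2k^2)$ for every $a$.
Then $D(\pi_a)\leq2k^2D_2$, and they contribute at most $8k^{-14}D_2$.
This proves Claim~3.

\medskip
We substitute the three claims into~\eqref{e-ent} and use~\eqref{e-room}.
Up to errors $O(1/n)$,
\begin{align*}
\frac{-\ln\Prb(N)-mD(\pi)}n&\geq(1-\alpha-\beta-7\eta)D_1+\Big(\frac mn-2-8\sqrt q\Big)\Gamma\\
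&\geq2\eta D_1+\Gamma\geq\eta(D_1+D_2).
\end{align*}
This completes the proof.\qed
\end{proof}

\subsection{The First and Second Moments}

Let $J$ be the permutation matrix on $\mathbb R^X$ that reverses labels.
Let $A_t(x,x')$ be $Q$ times the probability that two given half-edges at a vertex of degree $t$ have labels $x$ and $x'$.
Both $J$ and $A_t$ are symmetric stochastic matrices, so they preserve $\cV=\one^\perp$.
On $\cV$, the covariance matrix of $y$ is
\[\Sigma_n=I+\sum_v\frac{d_v(d_v-1)}{2m}A_{d_v}\;\longrightarrow\;\Sigma=I+\sum_t\omega_tA_t,\qquad\text{where }\ \omega_t=\frac{t(t-1)\zeta_t}{\sum_ss\zeta_s}.\]
The same holds in the pair model, with $J\otimes J$ and $A_t\otimes A_t$ in place of $J$ and $A_t$.
Let $\Prb_0$ be the law under which all half-edges get independent uniform labels.

\begin{lemma}\label{l-llt}
In either model $\Sigma$ is positive definite.
Uniformly over integer vectors $N$ with sum $2m$ and $\|y\|_2\leq\ln n$,
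\[\frac{\Prb(N)}{\Prb_0(N)}=\frac{1+o(1)}{\sqrt{\det\Sigma}}\exp\Big(\frac12\big\langle y,(I-\Sigma_n^{-1})y\big\rangle\Big).\]
For bounded $y$, conditioning on the labels at a bounded number of vertices of bounded degree changes $\Prb(N)$ by a factor $1+o(1)$.
\end{lemma}

\begin{proof}
We give the proof for the pair model, as the single model is identical.
The vector $N$ is a sum of independent contributions $N_v$.
Since $d_v\geq q+1$, the other half-edges at $v$ can meet every line of $\Omega_a$ while one half-edge takes any $b\in\Omega_a$.
So the differences between possible values of $N_v$ include all vectors $e_{(a,b)}-e_{(a,b')}$.
Modulo these, changing the colours of $v$ from $a'$ to $a$ gives $d_v(e_{(a,b)}-e_{(a',b')})$.
Hence the differences at vertices of degrees $k$ and $k+1$ generate the lattice of all integer vectors with sum $0$.
By (D2) there are linearly many vertices of each of these degrees, and so $\Sigma$ is positive definite.

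Tilt the law of each $N_v-\E N_v$ exponentially, with parameter $\sqrt{Q^2/2m}\,\Sigma_n^{-1}y$.
This parameter has norm $O(n^{-1/2}\ln n)$, and $d_v\leq\ln n$.
By Taylor expansion, the logarithm of the total normalizing constant is $\frac12\langle y,\Sigma_n^{-1}y\rangle+o(1)$, the tilted mean is within $O(\ln^5n)$ of $N$, and the rescaled tilted covariance is $\Sigma+o(1)$.

After centring and rescaling, the tilted characteristic function converges to a Gaussian one.
Before rescaling, the vertices of degrees $k$ and $k+1$ bound its modulus at each point $s$ of the dual torus by $e^{-cn\|s\|^2}$, for some $c>0$.
By Fourier inversion, the tilted probability of $N$ is $(C+o(1))m^{-(Q^2-1)/2}/\sqrt{\det\Sigma}$, where $C$ depends only on $Q$.
Undoing the tilt multiplies this by $\exp(-\frac12\langle y,\Sigma_n^{-1}y\rangle+o(1))$.

The same computation applies to $\Prb_0$, with $\Sigma_n=I$.
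For the last statement, apply it to the vertices on which we have not conditioned.\qed
\end{proof}

For a sequence of degrees $\mathbf t=(t_1,\ldots,t_\ell)$, let $\delta(\mathbf t)$ be the trace on $\cV$ of $JA_{t_1}\cdots JA_{t_\ell}$.
Let $T=\sum_t\omega_t(JA_t)\otimes(JA_t)$, acting on $\cV\otimes\cV$.

\begin{lemma}\label{l-trace}
We have $\delta(\mathbf t)=-1$ if $\ell=1$, and $\delta(\mathbf t)>-1$ if $\ell\geq2$. Moreover,
\[\sum_{\ell\geq1}\frac1{2\ell}\sum_{t_1,\ldots,t_\ell}\omega_{t_1}\cdots\omega_{t_\ell}\,\delta(\mathbf t)^2=-\frac12\ln\det(I-T)<\infty.\]
\end{lemma}

\begin{proof}
The number $1+\delta(\mathbf t)$ is the trace on $\mathbb R^X$.
It equals $Q^\ell$ times the probability that the labelling is compatible with a given cycle whose vertices have degrees $\mathbf t$.
This probability is $0$ for a loop.
It is positive for longer cycles, because two half-edges at a vertex of colour $i$ can have any two images in $[k]\setminus\{i\}$.

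Let $P$ be the orthogonal projection that averages over the second coordinate of a label.
Two given half-edges at a vertex have the same image with probability $p_{t-1}/(qp_t)$. Hence
\[A_t=P+\gamma_t(I-P),\qquad\text{where }\ \gamma_t=-\frac{1-p_{t-1}/p_t}{q-1}.\]
Always $|\gamma_t|\leq1$, and Lemma~\ref{l-ratio} gives $|\gamma_t|\leq q^{-4/3}$ for typical $t$.

On $\cV$ we have $PJP=-P/q$.
So $R=P+q^{-2/3}(I-P)$ satisfies $\|RJR\|\leq4q^{-2/3}$ there, while $\|R^{-1}A_tR^{-1}\|=\max\{1,q^{4/3}|\gamma_t|\}$.
It follows that $|\delta(\mathbf t)|\leq Q\,c_{t_1}\cdots c_{t_\ell}$, where $c_t=4q^{-2/3}$ for typical $t$ and $c_t=4q^{2/3}$ otherwise.
By (D3),
\[\sum_t\omega_tc_t^2\leq32dq^{-4/3}+16q^{4/3}k^{-20}\leq\tfrac12.\]
The inner sum in the lemma equals $\tr T^\ell$, so $0\leq\tr T^\ell\leq Q^22^{-\ell}$ for all $\ell$.
Thus $T$ has spectral radius at most $\frac12$, and the identity is the power series of the logarithm.\qed
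\end{proof}

\begin{lemma}\label{l-mom}
As $n\to\infty$, $\E L$ tends to a positive constant and
\[\frac{\E L^2}{(\E L)^2}\longrightarrow\det(I-T)^{-1/2}.\]
If $F$ is a set of boundedly many disjoint pairs of half-edges at vertices of bounded degree, then
\[\frac{\E[L\mid F\subseteq M]}{\E L}=Q^{|F|}\,\Prb(\text{the labelling is compatible with }F)+o(1).\]
\end{lemma}

\begin{proof}
Let $\Prb_1$ be the uniform law on all assignments of labels that are compatible with some fixed perfect matching.
The probability that an assignment is compatible with $M$ depends only on $N$.
Computing it under $\Prb_0$ shows that it equals $Q^{-m}\Prb_1(N)/\Prb_0(N)$.
Hence
\begin{equation}\label{e-sum}
\E L=\sum_{N\text{ symmetric, balanced}}\frac{\Prb(N)}{\Prb_0(N)}\,\Prb_1(N),
\end{equation}
and $\E L^2$ is the same sum in the pair model.
Under $\Prb_1$, the vector $y$ converges in distribution to a centred Gaussian vector $Y$ with covariance $I+J$ on $\cV$.
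By Lemma~\ref{l-llt},
\[\E L\longrightarrow\Lambda=\frac1{\sqrt{\det\Sigma}}\,\E\Big[\one_{\{\|Y\|_2\leq1\}}\exp\Big(\frac12\big\langle Y,(I-\Sigma^{-1})Y\big\rangle\Big)\Big]>0.\]

We turn to the pair model.
The usual estimates for multinomial coefficients give $\Prb_1(N)/\Prb_0(N)\leq n^{O(1)}e^{mD(\pi)}$.
By Lemma~\ref{l-ld} and Pinsker's inequality, each term of the sum is at most
\begin{equation}\label{e-tail}
n^{O(1)}\exp(-c\|y\|_2^2)
\end{equation}
for some $c>0$.
So the terms with $\|y\|_2>\ln n$ contribute $o(1)$.
By Lemma~\ref{l-llt} and Stirling's formula, each of the other terms is
\begin{equation}\label{e-gauss}
(1+o(1))\,C_n\exp\Big(-\frac12\big\langle y,(\Sigma_n^{-1}-\tfrac12I)y\big\rangle\Big),
\end{equation}
where $C_n=n^{-\Theta(1)}$ does not depend on $y$.

The space $\one^\perp$ of the pair model is the orthogonal sum of $\cV\otimes\one$, $\one\otimes\cV$ and $\cV\otimes\cV$.
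Each summand is invariant under $J\otimes J$ and every $A_t\otimes A_t$.
The first two are isometric copies of the single model, and $N$ is balanced exactly when these two components of $y$ have norm at most $1$.
Comparing~\eqref{e-tail} with~\eqref{e-gauss} for $\|y\|_2$ near $\ln n$ shows that $\Sigma^{-1}-\frac12I$ is positive definite on the symmetric vectors of the third summand.

By dominated convergence, $\E L^2$ therefore tends to a product of three Gaussian integrals, of which the first two equal $\Lambda$.
On $\cV\otimes\cV$, write $J_2=J\otimes J$ and $\Sigma=I+B$, so that $J_2B=T$.
The third integral is
\begin{align*}
\Big(\det\Sigma\cdot\det\big(I-(I+J_2)B\Sigma^{-1}\big)\Big)^{-1/2}&=\det\big(\Sigma-(I+J_2)B\big)^{-1/2}\\
&=\det(I-T)^{-1/2}.
\end{align*}

Finally, fix a symmetric and balanced labelling that is compatible with $F$.
Conditional on compatibility, $M$ consists of independent uniform matchings between label classes of size $(1+o(1))2m/Q$.
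This conditioning multiplies the probability of $F\subseteq M$ by $(1+o(1))Q^{|F|}$.
By Bayes' rule, conditioning on $F\subseteq M$ multiplies the probability of compatibility by the same factor.
By the last part of Lemma~\ref{l-llt}, compatibility with $F$ is asymptotically independent of each value of $N$ in~\eqref{e-sum}.
The last statement follows.\qed
\end{proof}

\subsection{The Proofs of Theorems~\ref{t-frozen} and~\ref{t-main}(ii)}

We use small subgraph conditioning in the form given by Janson.
Here $(x)_j$ is the falling factorial, and all random variables depend on $n$.

\begin{theorem}[{\cite[Theorem~1]{Ja95}}]\label{t-ssc}
Let $\kappa_i>0$ and $\delta_i\geq-1$ be constants for $i\geq1$.
Let $L\geq0$ be a random variable with $\E L>0$, and let $X_1,X_2,\ldots$ be non-negative integer random variables.
Suppose that
\begin{enumerate}
\item[(a)] the $X_i$ converge jointly in distribution to independent Poisson variables $Z_i$ with means $\kappa_i$;
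\item[(b)] $\E[L\prod_i(X_i)_{j_i}]/\E L\to\prod_i(\kappa_i(1+\delta_i))^{j_i}$ for every finite sequence $(j_i)$ of non-negative integers;
\item[(c)] $\sum_i\kappa_i\delta_i^2<\infty$ and $\E L^2/(\E L)^2\to\exp(\sum_i\kappa_i\delta_i^2)$.
\end{enumerate}
Then $L/\E L$ converges in distribution, jointly with the $X_i$, to a variable $W$.
Almost surely, $W>0$ unless $Z_i>0$ for some $i$ with $\delta_i=-1$.
\end{theorem}

\noindent
{\em Proof of Theorem~\ref{t-frozen}.}
The {\em type} of a cycle is the sequence of degrees along it, up to rotation and reflection.
Loops and double edges count as cycles of lengths $1$ and $2$.
Let $X_i$ be the number of cycles of the $i$th type.
If this type has length $\ell$, let $\kappa_i=\frac1{2\ell}\sum\omega_{t_1}\cdots\omega_{t_\ell}$, where the sum is over the sequences $\mathbf t$ of that type.
Let $\delta_i$ be the common value of $\delta(\mathbf t)$ on these sequences.

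A joint factorial moment of the $X_i$ counts ordered families of distinct cycles, and all their vertices have bounded degree.
Families of vertex-disjoint cycles contribute $\prod_i\kappa_i^{j_i}+o(1)$.
The union of any other family has more edges than vertices, so those families contribute $O(1/n)$.
This gives~(a).
By Lemma~\ref{l-mom}, weighting by $L/\E L$ multiplies the contribution of a disjoint family by $\prod_i(1+\delta_i)^{j_i}+o(1)$, and that of any other family by $O(1)$.
This gives~(b).
Condition~(c) follows from Lemmas~\ref{l-trace} and~\ref{l-mom}.

By Lemma~\ref{l-trace}, only loops have $\delta_i=-1$, and their $\kappa_i$ have a finite sum.
Theorem~\ref{t-ssc} thus shows that, with probability tending to $1$, either $M$ has a loop or $L\geq1/n$.
Since $\sum_vd_v^2=O(m)$, the configuration is simple with probability bounded away from $0$~\cite{Ja09}.
Conditional on being simple, it is a uniformly random graph with the given degrees.
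The theorem now follows from~\eqref{e-count}.\qed

\medskip\noindent
{\em Proof of Theorem~\ref{t-main}(ii).}
The {\em $k$-core} $G'$ of $G$ is what remains after repeatedly deleting vertices of degree less than $k$.
Replacing $G'$ by any graph with the same vertices and degrees changes neither the vertex set of the core nor the number of edges of $G$.
So, given its vertices and degrees, $G'$ is uniformly random.

Let $\mu$ be the largest solution of $\mu=d\,\Prb(\mathrm{Po}(\mu)\geq k-1)$.
Then $d-1\leq\mu\leq d$ for large $k$.
For each fixed $t\geq k$, whp $G'$ has $(\Prb(\mathrm{Po}(\mu)=t)+o(1))n$ vertices of degree $t$~\cite{CW06}.
Whp $G$ has maximum degree $o(\ln n)$, and the sum of the cubes of its degrees is $O(n)$.
Hence (D1) and (D2) hold in probability for $G'$, with $(\zeta_t)$ the law of $\mathrm{Po}(\mu)$ conditioned to be at least $k$.
The Chernoff bound gives (D3), and also shows that whp $G'$ has at least $0.9n$ vertices.
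By Theorem~\ref{t-frozen}, whp $G'$ has at least $3^{0.9n}\geq2^n$ frozen $k$-colourings.

Each of these extends to a $k$-colouring of $G$, by colouring the deleted vertices greedily in reverse order of deletion.
On a path in $R_k(G)$ that starts at such an extension, no vertex of $G'$ can be the first vertex of $G'$ to change colour.
So different frozen colourings of $G'$ give different components of $R_k(G)$.\qed

\section{Future Work}\label{s-con}

We close with two questions.
Theorem~\ref{t-main} concerns large $k$ and leaves a window of width $o_k(1)k$.
On one side of this window the core has frozen colourings, and on the other side $R_k$ is connected.
We do not know whether anything else happens inside it.

\begin{open}
For fixed $k\geq4$, is there a sharp threshold for the connectivity of $R_k(G(n,d/n))$, and is it the threshold at which some subgraph first has a frozen $k$-colouring?
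\end{open}

The colourings found in Section~\ref{s-frozen} are stuck under changes at a single vertex, but they need not be stuck if we may also swap the two colours on a bichromatic component, a move known as a {\em Kempe change}.

\begin{open}
Determine the largest average degree up to which all $k$-colourings of $G(n,d/n)$ are whp connected by Kempe changes.
\end{open}

\end{document}
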